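\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\vt}{\vartheta}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
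\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Superpotentials of log Calabi-Yau surfaces]{Superpotentials of log Calabi-Yau surfaces for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove closed-string mirror symmetry for every log Calabi-Yau surface, every K\"ahler class and every bulk class. The mirror is the Gross-Hacking-Keel surface over the Novikov field, with a potential written in theta functions. We show that this surface has only du Val singularities, and that the Jacobian ring of the potential on its minimal resolution is the bulk-deformed quantum cohomology, under a mirror map. The exceptional divisors need not be small, and neither ring need be semisimple.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Closed-string mirror symmetry predicts that the quantum cohomology of a symplectic manifold is the Jacobian ring of its mirror potential. For toric manifolds this is known for all parameters \cite{FOOO,Iri17,Smi}. This paper concerns \emph{log Calabi-Yau surfaces} $(X,D)$, where $X$ is a smooth rational projective surface and $D=D_1+\dots+D_n$, $n\ge1$, is a singular nodal anticanonical curve. Their mirrors were constructed by Gross, Hacking and Keel \cite{GHK}. The potential is a count of broken lines \cite{CPS}, and \cite{BCHL} relates this count to holomorphic disks.

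Barrott \cite{Bar} studied the prediction for del Pezzo surfaces of high degree. Hong and Kim \cite{HK} proved it for non-toric blowups of toric surfaces under three hypotheses: the exceptional divisors are small, the K\"ahler and bulk classes are generic, and beyond the semi-Fano case the bulk class is pulled back from a torus-invariant cycle. Kim \cite{Kim} extended the case without bulk to all log Calabi-Yau surfaces, still for small exceptional divisors and generic parameters. In both works the two rings are shown to be semisimple of the same rank.

Our goal is a statement without such hypotheses. Genericity cannot simply be deleted: when two exceptional divisors have equal size, the potential can have too few critical points on the torus (Example \ref{ex}). The missing points lie over a singular point of the mirror, which has to be resolved.

Fix a K\"ahler class $\omega$ and $\fc\in H^2(X;\Lambda_+)$. The construction of \cite{GHK} gives an affinoid surface $\check Y=\check Y_{\omega,\fc}$ whose functions have a topological basis of theta functions $\vt_p$. It takes the place of the geometric region of \cite{HK}. Let $\vt_i$ be the theta function of $D_i$, and put $W_0=\sum_i\vt_i$. We call a potential \emph{admissible} if it has the form
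\[
W=W_0+\sum_p y_p\vt_p,\qquad y_p\in\Lambda_+,\quad \val(y_p)\to\infty .
\]
Its Jacobian ring is the usual one if $\check Y$ is smooth. In general it is the hypercohomology of the Koszul complex of $dW$ on the minimal resolution (Definition \ref{def:jac}).

\begin{thmI}
Let $(X,D)$ be any log Calabi-Yau surface and $\omega$ any K\"ahler class. There is a power series $\tau$ in the Novikov variables and the $y_p$, the mirror map, with the following properties.
\begin{enumerate}
\item For every $\fc$ and every admissible $W$ there is an isomorphism of $\Lambda$-algebras
\[
\Jac(W)\cong QH^*_{\fb}(X,\omega),\qquad \fb=\fc+\tau .
\]
It sends $\vt_p$ to $\partial\tau/\partial y_p$ and $W$ to the Euler class.
\item Every $\fb\in H^*(X;\Lambda_+)$ occurs. It comes from a unique $\fc$ and a unique potential of the form $W_0+y_0+y_*\vt_*$, where $\vt_*$ is a fixed theta function attached to a node of $D$.
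\item If $X$ is del Pezzo, then $\Jac(W_0)\cong QH^*_{\fc}(X,\omega)$.
\end{enumerate}
\end{thmI}

When $X$ is a del Pezzo non-toric blowup, $W_0$ is the disk potential of \cite{BCHL} and \cite[\S2.5]{HK}. So (3) extends the theorem of Hong and Kim, for the same potential, to the whole K\"ahler cone. For other non-toric blowups, $W_0$ has the leading terms found in \cite{HK}, but the full Floer potential depends on virtual perturbations. We do not prove that this Floer potential is admissible with mirror map the identity. Proposition \ref{prop:rigid} gives a criterion for the latter in terms of critical values.

Theorem I rests on two results.

\begin{thmII}
Every log Calabi-Yau surface has a mirror functional in the sense of Definition \ref{def:mf}. This is a formal oscillatory integral $f\mapsto\int fe^{W/\hbar}\Omega$ with values in $H^*(X)$. It lies on the Givental cone of $X$ and is supported in the closed cone of curves.
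\end{thmII}

\begin{thmIII}
The surface $\check Y_{\omega,\fc}$ has only du Val singularities.
\end{thmIII}

For Theorem II we use two ideas from \cite{HK}: the central chamber, and sliding the blowup centers into the corners. The toric mirror theorem \cite{CCIT,Iri17} then gives a series that a priori converges only for small exceptional divisors. The main new step is Proposition \ref{prop:support}, which shows that its non-effective terms cancel, so that it converges on the whole K\"ahler cone. General pairs are reached through Iritani's blowup theorem \cite{Iri23}. Theorem III was known when $D$ supports an ample divisor \cite{HKY,LZ}, by arguments that use a compactification of the mirror. Our proof is local and also covers negative definite $D$.

Section \ref{sec:mirror} recalls the mirror, and Section \ref{sec:chamber} estimates theta functions over the central chamber. Section \ref{sec:crit} bounds the critical locus. Theorems II and I are proved in Sections \ref{sec:map} and \ref{sec:csms}, and Theorem III in Appendix \ref{app}.

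\subsection*{Notations}
The Novikov field over $\C$, with parameter $T$, is $\Lambda$. Its elements of nonnegative and of positive valuation form $\Lambda_0$ and $\Lambda_+$. We put $H=H^*(X;\C)$ and $N=\dim H$, and identify $H^2$ with $H_2$. We set $\deg H^{2k}=k$, $\deg\hbar=1$ and $\deg q^\beta=c_1\cdot\beta$. For $\xi\in H^2$, let $\partial_\xi q^\beta=(\xi\cdot\beta)q^\beta$. The Euler class at $\fb=\fb_0+\fb_1+\fb_2$, with $\fb_k\in H^{2k}$, is $c_1+\fb_0-\fb_2$. Finally, $[a]_+=\max(a,0)$.

\section{The mirror of a log Calabi-Yau surface}\label{sec:mirror}

\subsection{The mirror family}
Let $B$ be the union of $n$ quadrants, one for each node of $D$, glued cyclically. Let $\nu_i$ generate the ray of $D_i$. For $p\in B(\Z)$, write $p=\sum p_i\nu_i$ in a quadrant containing $p$, and put $|p|=\sum p_i$. Let $\V_n$ be the corresponding union of $n$ planes glued along their axes, with vertex $0$.

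Let $P\subset H_2(X;\Z)$ be the set of lattice points of a strictly convex rational polyhedral cone containing the effective classes, with $\omega>0$ on $P\setminus0$. Put $A=\C[[P]]$, with maximal ideal $\fm$. All series below are compatible with shrinking $P$, so a series defined over every such $A$ is supported in the closed cone of curves.

We use the following facts from \cite[Theorem 0.1 and \S\S2, 3, 5]{GHK}. There is an $\fm$-adically complete $A$-algebra $R$ with topological basis $\vt_p$, $p\in B(\Z)$, where $\vt_0=1$ and $\vt_i=\vt_{\nu_i}$.
\begin{itemize}
\item[(G1)] $R/\fm=\C[\V_n]$. On each plane, $\vt_p$ restricts to the sum of the monomials that represent $p$ in its quadrant.
\item[(G2)] $R$ is $\Z^n$-graded, with $q^\beta$ of weight $(D_i\cdot\beta)_i$ and $\vt_p$ of weight $(p_i)_i$.
\item[(G3)] There are \'etale charts $R\to R_i$ covering $\V_n\setminus0$, where $R_i$ is the completion of
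\[
A[x^{\pm1},x_+,x_-]/(x_+x_--q^{D_i}\varphi_i(x)).
\]
Modulo $\fm$, $\varphi_i$ is a power of $x$ and $W_0\equiv x+x_++x_-$. If $n\ge3$, the $i$-th chart is the open set $\vt_i\ne0$, on which $\vt_i\equiv x$. Adjacent charts are then glued along tori by wall-crossing automorphisms, and $R$ is the ring of functions on the union.
\item[(G4)] Let $\pi:\widetilde X\to X$ blow up a node of $D$, with exceptional curve $F$. The two pairs have the same set $B(\Z)$. The structure constants for $X$ come from those for $\widetilde X$ by $q^\beta\mapsto q^{\pi_*\beta}$.
\end{itemize}
In (G4), put $\lambda=q^{-F}$ and let $\vt_F$ be the theta function of $X$ indexed by $(1,1)$ in the quadrant of the node. By (G2), $\widetilde\vt_p=\lambda^{k(p)}\vt_p$, where $k(p)$ is the $F$-weight of $p$. In particular,
\begin{equation}\label{eq:Wtilde}
\widetilde W_0=W_0+\lambda\vt_F .
\end{equation}
After finitely many blowups of nodes, every pair becomes a non-toric blowup of a toric surface \cite[Proposition 1.3]{GHK}. A small deformation changes neither side of Theorem I, so we assume that the blowup centers are distinct.

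On the torus with coordinates $x,x_+$, let $\partial_1=x\partial_x$ and $\partial_2=x_+\partial_{x_+}$. Let $\partial_0$ be the lift of $\partial_\xi$ that kills $x$ and $x_+$. Define
\[
\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g,\qquad
[f_0,f_1,f_2]_\xi=\det(\partial_af_b).
\]
These brackets do not depend on the monomial coordinates, and wall-crossing preserves them. They preserve $R_i$, because
\begin{equation}\label{eq:br}
\{x,x_\pm\}=\pm xx_\pm,\qquad \{x_-,x_+\}=q^{D_i}x\varphi_i',\qquad [x_-,x,x_+]_\xi=x\,\partial_\xi(q^{D_i}\varphi_i).
\end{equation}
Hence they are defined on $R$, through (G4) if $n\le2$. We write $\Omega$ for the two-form dual to $\{\,,\}$. The sum of the terms of $f$ that are constant on the torus is denoted by $[f]_0$. It is also preserved by wall-crossing.

\subsection{The Landau-Ginzburg model}
Specialize $q^\beta=T^{\omega\cdot\beta}e^{\fc\cdot\beta}$. The sums $\sum a_p\vt_p$ with $a_p\in\Lambda$ and $\val(a_p)\to\infty$ form an affinoid algebra, whose space is $\check Y_{\omega,\fc}$. It is a Cohen-Macaulay surface because $\V_n$ is one.

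\begin{definition}\label{def:jac}
Let $Y'\to\check Y$ be the minimal resolution. Let $\mathcal K_W=[\wedge^2T_{Y'}\to T_{Y'}\to\cO_{Y'}]$, in degrees $-2,-1,0$, with differential given by contraction with $dW$. The \emph{Jacobian ring} of $W$ is $\Jac(W)=\mathbb H^0(Y',\mathcal K_W)$, with the wedge product.
\end{definition}

This is the ring of functions on the derived critical locus, as in \cite{BSV}. Let $\cJ_W$ be the ideal generated by all $\{W,h\}$. We will see that $\Jac(W)=\cO(\check Y)/\cJ_W$ when $\check Y$ is smooth.

\section{Theta functions over the central chamber}\label{sec:chamber}

In this section $X$ is a non-toric blowup of a toric surface $X_\Sigma$ with rays $\nu_1,\dots,\nu_n\in\Z^2$, ordered counterclockwise. Its exceptional curves are $E_{ij}$, $1\le j\le l_i$, where $E_{ij}$ meets $D_i$. Thus $N=n+\sum l_i$.

\subsection{Geometric setup}
Let $\LL$ be the lattice of disk classes. It is free on $b_i$ and $e_{ij}$, with boundaries $\partial b_i=\partial e_{ij}=\nu_i$. We identify $H_2(X;\Z)$ with $\ker\partial$ by
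\[
\beta\mapsto\sum(\beta\cdot D_i)b_i+\sum(\beta\cdot E_{ij})e_{ij}.
\]
Then $z^\beta=q^\beta$ and $z^{e_{ij}}=q^{-E_{ij}}z^{b_i}$. Put $\hat p=\sum p_ib_i$. We choose $P$ so that the $E_{ij}$ generate a face. Let $J$ be the monomial ideal of its complement, and $A_J\subset A$ the $J$-adic completion of $\C[P]$. We need one more fact, from \cite[Theorem 0.2 and \S3]{GHK}.
\begin{itemize}
\item[(G5)] $R$ is defined over $A_J$. Properties (G1)--(G3) hold modulo $J$, except that $\varphi_i$ is a power of $x$ times $\prod_j(x+q^{E_{ij}})$. On the torus with $x=z^{b_i}$ and $x_+=z^{b_{i+1}}$, the $\vt_p$ are the theta functions of the consistent scattering diagram in $\R^2$ generated by the lines $(\R\nu_k,1+z^{e_{kj}})$.
\end{itemize}

Translate the line of $e_{ij}$ to $\{v: v\wedge\nu_i=m_{ij}\}$, with generic $m_{ij}>0$. The origin then lies in a chamber of the new diagram, the central chamber of \cite{HK}. Let $\chi(\vt_p)$ be the count of broken lines ending there.

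\begin{lemma}\label{lem:chart}
We have $\chi(\vt_p)=z^{\hat p}\Phi_p$, where $\Phi_p$ is a power series in the $z^{e_{ij}}$ with nonnegative integer coefficients and constant term $1$. Moreover:
\begin{enumerate}
\item $\chi$ differs from each expansion in \textup{(G5)} by a path-ordered product. In particular it preserves products, brackets and $[\,\cdot\,]_0$.
\item If $z^{\sum a_{km}e_{km}}$ occurs in $\Phi_p$, then
$a_{ij}\le\sum_k\bigl(p_k+\sum_ma_{km}\bigr)[\nu_k\wedge\nu_i]_+$.
\item For $\mu>0$, the part of $\chi(\vt_p)$ with $\partial\gamma\wedge\nu_i=\mu$ is $(1+z^{e_{ij}})^\mu$ times a series whose coefficients in the other variables are polynomials in $z^{e_{ij}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work to a fixed order in the $z^{e_{ij}}$. The angular momentum of a broken line changes by a bounded amount at each bend. So a broken line with a generic distant endpoint stays far from the origin and does not see the translation. Consistency of broken lines \cite{CPS} now gives (1).

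The translated diagram is the pullback, along $v\mapsto(m_{ij}-v\wedge\nu_i)_{ij}$, of the cluster scattering diagram with principal coefficients for the skew form $\partial e\wedge\partial e'$. The central chamber maps to the positive chamber. Positivity is therefore \cite[Theorem 1.13]{GHKK}.

Fix $e=e_{ij}$ and put $\mu(\gamma)=\partial\gamma\wedge\nu_i$. Let $\chi'$ be the expansion in the cluster chamber across the wall of $e$. Then
\[
\chi(\vt_p)=\sum_\mu(1+z^e)^\mu\,\chi'(\vt_p)_\mu .
\]
By mutation invariance \cite[Theorem 1.24, Proposition 3.6]{GHKK}, $\chi'(\vt_p)$ is $z^{\hat p+[-\mu(\hat p)]_+e}$ times a power series in $z^{-e}$ and the $z^{e'+[-\mu(e')]_+e}$, $e'\ne e$. It is also $z^{\hat p}$ times a power series in $z^e$ and the $z^{e'}$. So its coefficient of $z^{\hat p+\sum a_{e'}e'}$ is a polynomial in $z^e$ of degree at most $[-\mu(\hat p)]_++\sum a_{e'}[-\mu(e')]_+$. This gives (3). Adding $\mu(\hat p+\sum a_{e'}e')$ to the degree bound gives (2).
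\end{proof}

\subsection{The toric degeneration}
Slide the centers on the $(i+1)$-st toric divisor into its corner with the $i$-th. This deforms $X$ to a smooth toric surface $X'$. The rays of $X'$ are the boundaries of
\[
b_{i,k}=b_i+e_{i+1,1}+\dots+e_{i+1,k},\qquad 0\le k\le l_{i+1},
\]
which form a basis of $\LL$. The dual basis restricts on $H_2$ to the toric divisors $D'_{i,k}$, and $D_i=\sum_kD'_{i,k}$.

Let $\bar\omega$ be K\"ahler on $X_\Sigma$, and let $\omega'=\bar\omega-\sum\epsilon_{ij}E_{ij}$ with $\epsilon>\epsilon_{i1}>\epsilon_{i2}>\dots>0$. For small $\epsilon$, this class is K\"ahler on both $X$ and $X'$. We take $\omega'$ injective on $H_2(X;\Z)$, and shrink $P$ so that $\omega'>0$ on $P\setminus0$. The moment polygon $\Delta'$ of $X'$ consists of the $\psi\in\mathrm{Hom}(\LL,\R)$ that extend $\omega'$ and satisfy $\psi(b_{i,k})\ge0$ for all $i,k$. Put $\ord\gamma=\min_{\psi\in\Delta'}\psi(\gamma)$. Let $R'$ be the ring of series in monomials $z^\gamma$ whose orders are nonnegative and tend to infinity.

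\begin{prop}\label{prop:leading}
If $\epsilon$ is small enough, then $\chi(R)\subset R'$. Moreover $\chi(\vt_i)=\sum_kz^{b_{i,k}}+g_i$, where every monomial of $g_i$ has positive order.
\end{prop}

\begin{proof}
There is $\delta>0$, depending only on $\bar\omega$, with the following property. For each $\psi\in\Delta'$ there is an $i$ such that $\psi(b_k)\ge\delta$ for all $k\ne i,i+1$. Fix such $\psi$ and $i$. Let $\gamma=\hat p+\sum a_{km}e_{km}$ occur in $\chi(\vt_p)$, and put
\[
s=\sum_{k\ne i,i+1}\Bigl(p_k+\sum_ma_{km}\Bigr).
\]
Since $\nu_{i+1}\wedge\nu_i=-1$, Lemma \ref{lem:chart}(2) gives $a_{im}\le Cs$, and then $a_{i+1,m}\le p_i+Cs$. Here $C$ depends only on $\Sigma$ and the $l_k$.

Thus $\gamma$ is a sum of four parts:
\begin{itemize}
\item $s$ basis vectors with $k\ne i,i+1$, each with $\psi\ge\delta-\epsilon$;
\item at most $C\sum_kl_k\cdot s$ vectors $e_{km}$, each with $\psi\ge-\epsilon$;
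\item $p_{i+1}b_{i+1}$, with $\psi\ge0$;
\item $p_i$ vectors $b_i+\sum_{m\in S}e_{i+1,m}$, each with $\psi\ge\psi(b_{i,|S|})\ge0$.
\end{itemize}
Hence $\psi(\gamma)\ge s\delta/2$ for small $\epsilon$. Since $\sum a_{km}$ is bounded by a constant times $s+|p|$, the orders tend to infinity.

Suppose $|p|=1$ and $\psi(\gamma)=0$. Then $s=0$, and $\gamma$ is $b_{i+1}$ or $b_i+\sum_{m\in S}e_{i+1,m}$. As the $\epsilon_{i+1,m}$ decrease strictly, $S$ is an initial segment. By Lemma \ref{lem:chart}(2) and (3), the part of $\Phi_{\nu_i}$ involving only the $e_{i+1,m}$ is $\prod_m(1+z^{e_{i+1,m}})$. So these monomials have coefficient $1$.
\end{proof}

Put $c_{i,k}=[\log(\chi(\vt_i)/z^{b_{i,k}})]_0$. Here the logarithm is expanded at an interior point of the edge $\psi(b_{i,k})=0$ of $\Delta'$, where $z^{b_{i,k}}$ is the only leading term.

\begin{lemma}\label{lem:log}
The series $c_{i,k}$ is independent of $k$ and lies in $A$.
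\end{lemma}

\begin{proof}
Let $w=z^{e_{i+1,k}}$, and write $\chi(\vt_i)/z^{b_{i,k-1}}=(1+w)(1+Z)$. The logarithms of $1+w$ and $1+w^{-1}$ have no constant term. So $c_{i,k-1}$ and $c_{i,k}$ both equal $[\log(1+Z)]_0$, expanded in $w$ and in $w^{-1}$ respectively.

Grade $Z$ by $\mu=\partial\gamma\wedge\nu_{i+1}$. By Lemma \ref{lem:chart}(3), its part of degree $\mu\in\Z$ is $(1+w)^\mu$ times a series with Laurent polynomial coefficients in $w$. Hence the part of degree $0$ of any power of $Z$ has no pole at $w=-1$. Its two expansions agree, so $c_{i,k-1}=c_{i,k}$.

Next, $c_{i,0}=[\log\Phi_{\nu_i}]_0$. Apply a wall-crossing automorphism to $z^{b_i}\Phi_{\nu_i}$. It preserves $[\,\cdot\,]_0$, and it multiplies $z^{b_i}$ by a function whose logarithm has no constant term. By Lemma \ref{lem:chart}(1), we may therefore compute $c_{i,0}=[\log(\vt_i/x)]_0$ on a torus in the chart $R_i$. There $\vt_i/x\equiv1$ modulo $\fm$, so $c_{i,0}\in A$.
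\end{proof}

\section{Critical points of the mirror potentials}\label{sec:crit}

We return to an arbitrary pair. Let $\mathcal H$ be the module of $A$-derivations $\delta$ of $R$ such that some $q^{kD}\delta$ is an $R$-combination of Hamiltonian fields $\{\,\cdot\,,h\}$.

\begin{lemma}\label{lem:finite}
The algebra $R/\mathcal H(W_0)$ is finite over $A$. Modulo $\fm$ it is supported at the vertex. For a non-toric blowup it is also finite when formed over $A_J$. Modulo $J$ it is then supported at the vertex and the points $x_\pm=0$, $x=-q^{E_{ij}}$.
\end{lemma}

\begin{proof}
The formation of $\mathcal H$ commutes with the flat map $R\to R_i$. By \eqref{eq:br},
\[
x^{-1}\{x,\cdot\,\}=x_+\partial_{x_+}-x_-\partial_{x_-},\qquad
x^{-1}x_-\{\,\cdot\,,x_+\}=q^{D_i}(\varphi_i\partial_x+\varphi_i'x_-\partial_{x_-}).
\]
So modulo $\fm$ or $J$, the ideal $\mathcal H(W_0)R_i$ contains $x_+-x_-$ and $\varphi_i+\varphi_i'x_-$. Also $x_+x_-\equiv0$. This gives the supports, and finiteness follows from the complete Nakayama lemma.
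\end{proof}

The same argument shows that $\cO(\check Y)/\cJ_W$ is finite-dimensional for admissible $W$, and finite over the base in families over a closed disk. In particular, the common zero locus of all brackets is finite. If $\{g,h\}\ne0$ at a point, the Hamiltonian fields of $g$ and $h$ are independent there, so $\check Y$ is smooth at that point. Conversely, a bivector on a smooth surface has no isolated zeros. Hence $\check Y$ is normal and Gorenstein, and its singular locus is the zero locus of the brackets.

\begin{lemma}\label{lem:open}
For small $\epsilon>0$ there are open embeddings
\[
\check Y_{\omega,\fc}\hookrightarrow\check Y_{\omega+\epsilon c_1,\fc},\qquad
\check Y_{\omega,\fc}\hookrightarrow\check Y^{\widetilde X}_{\pi^*\omega+\epsilon c_1(\widetilde X),\pi^*\fc},
\]
where $\widetilde X$ is as in \textup{(G4)}. The first pulls back $\vt_p$ to $T^{\epsilon|p|}\vt_p$. The second pulls back $\widetilde W_0$ to $T^\epsilon(W_0+\vt_F)$.
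\end{lemma}

\begin{proof}
Rescale each theta function of the target by $T^\epsilon$ to the power of its total weight. By (G2) and (G4), this is a homomorphism with dense image. It therefore defines a closed embedding into a Weierstrass domain \cite[\S7.3.4]{BGR}. Between normal surfaces, such a map is an open embedding.
\end{proof}

\begin{prop}\label{prop:count}
The ideal of $R$ generated by the brackets $\{g,h\}$ contains a nonzero element $a\in A$. If $\check Y$ is smooth, then $\dim\Jac(W)\le N$ for every admissible $W$.
\end{prop}

\begin{proof}
Where $\{g,h\}\ne0$, the ideal $\cJ_W$ is generated by $\{W,g\}$ and $\{W,h\}$. These form a regular sequence on the fiber. So the critical scheme is finite and flat near any parameter with smooth fiber. Apply this to the family $W_0+t(W-W_0)$, and then over the domain $A[q^{-D}]$ or $A_J[q^{-D}]$. For smooth $\check Y$, it follows that $\dim\Jac(W)$ is the generic rank of $R/\mathcal H(W_0)$.

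Thus it suffices to find one smooth fiber and one potential with at most $N$ critical points. The element $a$ then exists by Lemma \ref{lem:finite}.

\emph{(i) Non-toric blowups.} Choose an integral ample class $\bar\omega_0$ on $X_\Sigma$ that is positive on $P$ outside the face of the $E_{ij}$. Define $A_J\to\C[[T]]$ by $q^\beta\mapsto T^{\bar\omega_0\cdot\beta}t^\beta$, where $t$ is a complex character with the $t^{E_{ij}}$ distinct. By Lemma \ref{lem:finite}, we need only examine the complete local rings at the vertex and at $\sum l_i$ points on the axes.

At the vertex, $\chi$ maps to the complete local ring of the toric mirror of $X_\Sigma$. Modulo $T$ it sends $\vt_i$ to $z^{b_i}$ plus higher terms, so it is an isomorphism. After inverting $T$, this ring is smooth and $\cJ_{W_0}$ is generated by the two logarithmic derivatives of $W_0$. Modulo $T$, their initial forms are the linear relations in the Stanley-Reisner presentation of $H^*(X_\Sigma)$. So the vertex contributes at most $n$.

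At a point on an axis, the local ring is $\C[[T,x_+,x_-,\zeta]]/(x_+x_--T^m\zeta)$ with $m>0$. It is smooth after inverting $T$. The three partial derivatives of $W_0$ are units, so the critical equations read $x_\pm=T^mU_\pm$ with units $U_\pm$. Then $\zeta=T^mU_+U_-$, and Hensel's lemma gives one reduced solution. The total is at most $n+\sum l_i=N$.

\emph{(ii) Blowing down a node.} Suppose the proposition holds for $\widetilde X$. Lemma \ref{lem:open} gives embeddings
\[
\check Y_{\omega,\fc}\subset\check Y_{\omega+\epsilon c_1,\fc}\subset\check Y^{\widetilde X}.
\]
The last space is smooth for generic $\fc$, since by (G2) the $F$-component of the parameter does not affect it. So $W_0+\vt_F$ has at most $N+1$ critical points on the middle space. On the plane of the node it reduces to $u+v+uv$. By Hensel's lemma, one critical point reduces to $(-1,-1)$, and this point lies outside $\check Y_{\omega,\fc}$. Hence the admissible potential $W_0+T^\epsilon\vt_F$ has at most $N$ critical points on $\check Y_{\omega,\fc}$.
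\end{proof}

Theorem III is proved in Appendix \ref{app}. We record one consequence.

\begin{lemma}\label{lem:vanish}
$\mathbb H^k(Y',\mathcal K_W)=0$ for $k\ne0$.
\end{lemma}

\begin{proof}
Du Val singularities are rational, and $\Omega$ trivializes $\wedge^2T_{Y'}$. So the only higher cohomology of the terms is $H^1(T_{Y'})$, which contributes in degree $0$. Let $\delta$ be a vector field on $Y'$ that kills $W$. Away from finitely many points of $\check Y$, it is $f\{W,\cdot\,\}$ for a unique function $f$, and $f$ extends by normality. So the complex of global sections is exact in negative degrees.
\end{proof}

\section{The mirror map}\label{sec:map}

\subsection{Mirror functionals}
Let $M(\tau)\in\mathrm{End}(H)[\hbar^{-1}][[P,\tau]]$ be the fundamental solution of the quantum connection, normalized as in \cite{Iri17}. It satisfies $M\equiv e^{\tau\cup/\hbar}$ modulo $\fm$, and
\begin{equation}\label{eq:M}
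\hbar\partial_{\tau^\alpha}M=M\circ(\phi_\alpha\star_\tau),\qquad
(\hbar\partial_\xi+\xi\cup)M=M\circ(\xi\star_\tau),
\end{equation}
where $\tau=\sum\tau^\alpha\phi_\alpha$. The Givental cone is the union of the spaces $\hbar M(\tau)H[\hbar]$. Put $g_y=\sum y_p\vt_p$, with formal variables $y_p$ of degree $1-|p|$.

\begin{definition}\label{def:mf}
A \emph{mirror functional} is a continuous $A$-linear map $I:R\to H[\hbar^{\pm1}][[P]]$ with the following properties.
\begin{itemize}
\item[(I1)] $I(\hbar\{f,g\}+f\{W_0,g\})=0$.
\item[(I2)] $(\hbar\partial_\xi+\xi\cup)I(f\{g,h\})=I(\hbar[f,g,h]_\xi+f[W_0,g,h]_\xi)$.
\item[(I3)] $(\hbar\partial_{D_i}+D_i\cup)I(\vt_p)=I(\hbar p_i\vt_p+\vt_i\vt_p)$.
\item[(I4)] $I(\vt_p)$ has degree $|p|$, and $I(1)\equiv1$ modulo $\fm$. For the theta function $\vt_*$ indexed by $(1,1)$ in some quadrant, $I(\vt_*)\equiv\pt$ modulo $(\fm,\hbar)$.
\item[(I5)] There is $\tau\in(\fm,y)H[[P,y]]$ such that, for all $f\in R$,
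\[
\Theta(f):=M(\tau)^{-1}I(fe^{g_y/\hbar})\in H[\hbar][[P,y]].
\]
\end{itemize}
\end{definition}

The vanishing of the $\hbar^{-1}$-coefficient of $\Theta(1)$ determines $\tau$ recursively. In particular $\tau$ has degree $1$. Put $W=W_0+g_y$, and define an $A$-linear map $\kappa$ by $\kappa(\vt_p)=\partial\tau/\partial y_p$. Applying (I1) and (I2) to $fe^{g_y/\hbar}$ and using \eqref{eq:M}, we get
\begin{align}
\Theta(\hbar\{f,g\}+f\{W,g\})&=0,\label{eq:T1}\\
\bigl(\hbar\partial_\xi+(\xi+\partial_\xi\tau)\star\bigr)\Theta(f\{g,h\})&=\Theta(\hbar[f,g,h]_\xi+f[W,g,h]_\xi).\label{eq:T2}
\end{align}

\begin{lemma}\label{lem:kappa}
The map $\kappa$ is a unital ring homomorphism for $\star_\tau$, and it kills $\cJ_W$. We have $\Theta(f)|_{\hbar=0}=\kappa(f)\star\upsilon$ for a unit $\upsilon\equiv1$ modulo $(\fm,y)$. Moreover, $\kappa(W)$ is the Euler class, and $\kappa(\vt_i)=D_i+\partial_{D_i}\tau$ at $y=0$.
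\end{lemma}

\begin{proof}
By \eqref{eq:M}, $\Theta(f\vt_p)=(\hbar\partial_{y_p}+\kappa(\vt_p)\star)\Theta(f)$. Set $\hbar=0$ and $\upsilon=\Theta(1)|_{\hbar=0}$. Together with \eqref{eq:T1}, this gives the first two sentences. In the same way, (I3) gives $\kappa(\vt_i+\sum_pp_iy_p\vt_p)=D_i+\partial_{D_i}\tau$. Summing over $i$, we get
\[
\kappa(W)=c_1+\Bigl(\partial_{c_1}+\sum_p(1-|p|)y_p\partial_{y_p}\Bigr)\tau .
\]
This is the Euler class because $\tau$ has degree $1$.
\end{proof}

\subsection{Non-toric blowups}
We use the notation of Section \ref{sec:chamber} and write $\alpha$ for a pair $(i,k)$. Let $\Gamma\supset A$ be the ring of series in the $q^\beta$ whose values $\omega'\cdot\beta$ are nonnegative and tend to infinity. For $\gamma=\sum\gamma_\alpha b_\alpha$, set
\begin{equation}\label{eq:Itoric}
I'(z^\gamma)=\sum_{\beta\in H_2(X;\Z)}q^\beta\prod_\alpha
\frac{\prod_{c\le0}(D'_\alpha+c\hbar)}{\prod_{c\le D'_\alpha\cdot\beta-\gamma_\alpha}(D'_\alpha+c\hbar)} .
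\end{equation}
A term vanishes unless the $\alpha$ with $D'_\alpha\cdot\beta<\gamma_\alpha$ span a cone of the fan of $X'$. In that case $\omega'\cdot\beta\ge\ord\gamma$. So $I'$ extends to a continuous $\Gamma$-linear map on $R'$.

We use the mirror theorem for smooth projective toric varieties \cite{CCIT,Iri17} in the following form. Let $g\in R'[[y]]$ vanish modulo $y$ and monomials of positive order. Then $\hbar I'(e^{g/\hbar})$, which is a specialization of the extended $I$-function, lies on the Givental cone of $X'$. By differentiation, there is a single $\tau$ such that $I'(fe^{g/\hbar})\in M(\tau)H[\hbar]$ for all $f\in R'$. By deformation invariance, $X'$ and $X$ have the same $M$.

With $g_i$ as in Proposition \ref{prop:leading}, define
\[
I(f)=I'\bigl(\chi(f)\,e^{\sum_ig_i/\hbar}\bigr),\qquad f\in R .
\]

\begin{lemma}\label{lem:overGamma}
The map $I$ satisfies \textup{(I1)--(I5)}, with $\Gamma$ in place of $A$ as the ring of coefficients.
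\end{lemma}

\begin{proof}
For $\eta\in\mathrm{Hom}(\LL,\C)$ with restriction $\xi$ to $H_2$, let $\partial_\eta z^\gamma=\eta(\gamma)z^\gamma$. Formula \eqref{eq:Itoric} gives $I'(z^{\gamma+b_\alpha})=(\hbar\partial_{D'_\alpha}+D'_\alpha-\hbar\gamma_\alpha)I'(z^\gamma)$. Extending $I$ to $R'$ by the same formula, we obtain
\begin{equation}\label{eq:eta}
(\hbar\partial_\xi+\xi\cup)I(f)=I\bigl(\hbar\partial_\eta f+f\partial_\eta\chi(W_0)\bigr).
\end{equation}
Taking $\eta$ to be the $i$-th weight gives (I3).

Expand $[\,\cdot\,,g,h]_\xi=\sum_aC_a\partial_a$ by cofactors. Then $C_0=\{g,h\}$ and $\sum_a\partial_aC_a=0$. Summing \eqref{eq:eta} for the three pairs $(\partial_a,fC_a)$ gives (I2). The same argument with $\{\,\cdot\,,g\}$ gives (I1). Homogeneity and $I(1)\equiv1$ are clear from \eqref{eq:Itoric}. By (I3), $I(\vt_{\nu_1+\nu_2})\equiv D_1D_2=\pt$. Finally, (I5) is the toric mirror theorem.
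\end{proof}

\begin{lemma}\label{lem:wt0}
The terms $q^\beta$ of the $H^2$-component of $I(1)$ with $D_i\cdot\beta=0$ for all $i$ add up to $\hbar^{-1}\sum_ic_{i,0}D_i$. In particular, they are supported in $P$.
\end{lemma}

\begin{proof}
Take a monomial $z^\gamma$ of $\prod_ig_i^{r_i}$, and put $n_\alpha=D'_\alpha\cdot\beta-\gamma_\alpha$. The condition on $\beta$ says that $\sum_kn_{i,k}=-r_i$ for each $i$. If no $n_\alpha$ is negative, we get only the term $1$. If two are negative, the term lies in $H^4$.

Suppose that exactly one $n_\alpha=-m$ is negative, with $\alpha=(i,k)$. Then $r_j=0$ and $n_{j,k'}=0$ for $j\ne i$. Also $m=r_i+\sum_{k'\ne k}n_{i,k'}$. Modulo $H^4$, the coefficient is
\[
\hbar^{-1}D'_\alpha\,\frac{(-1)^{m-1}(m-1)!}{r_i!\prod_{k'\ne k}n_{i,k'}!}.
\]
By the multinomial theorem, these terms add up to
\[
\hbar^{-1}D'_\alpha\sum_m\frac{(-1)^{m-1}}m\bigl[(\chi(\vt_i)/z^{b_\alpha}-1)^m\bigr]_0=\hbar^{-1}c_{i,k}D'_{i,k}.
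\]
Now apply Lemma \ref{lem:log}.
\end{proof}

\begin{prop}\label{prop:support}
All the series $I(\vt_p)$ are supported in $P$.
\end{prop}

\begin{proof}
The $\vt_i$ generate $R$ topologically. So by (I3), each $I(\vt_p)$ is supported in $P+\operatorname{supp}I(1)$. Suppose that $I(1)$ contains a term $q^\beta$ with $\beta\notin P$, and choose it with $\omega'\cdot\beta$ minimal. Let $\ell(f)$ be the coefficient of $q^\beta$ in $I(f)$. By minimality, $\ell$ kills $\fm R$. Thus $\ell$ is a functional on $\C[\V_n]$ with $\ell(1)\ne0$.

\emph{Step 1.} Let $\delta$ be any continuous derivation of $R$ that restricts to $f\partial_\xi$ on $A$, with $f\in R$. On $R_i$, the derivations of this kind form a free module with basis $\partial_0,\partial_1,\partial_2$. Indeed, $\varphi_i$ is a unit, so differentiating $x_+x_-=q^{D_i}\varphi_i$ shows that $x_+$ divides $\delta x_+$. The divergences of $\delta$ with respect to these bases glue to an element $\dv\delta\in R$. We claim that
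\begin{equation}\label{eq:div}
(\hbar\partial_\xi+\xi\cup)I(f)=I(\hbar\dv\delta+\delta W_0).
\end{equation}
For $R$-multiples of $\{\,\cdot\,,g\}$ and $[\,\cdot\,,g,h]_\xi$, this is (I1) and (I2). In general,
\[
\{g,h\}\delta=f[\,\cdot\,,g,h]_\xi+\delta(g)\{\,\cdot\,,h\}-\delta(h)\{\,\cdot\,,g\}.
\]
So \eqref{eq:div} holds for $a\delta$, with $a$ as in Proposition \ref{prop:count}. By the Leibniz rule, this is $a$ times the identity for $\delta$. Since $\Gamma$ is a domain, the claim follows.

\emph{Step 2.} Fix $i$. As $\beta\notin P$ and $\omega'\cdot\beta>0$, the class $\beta$ is not proportional to $D_i$. Choose $\xi$ with $\xi\cdot D_i=0$ and $\xi\cdot\beta\ne0$. On $R_i$, the derivation $\partial_0$ then kills $x$ and $x_\pm$ modulo $\fm$.

The module of derivations in Step 1 commutes with the flat map $R\to R_i$. So for large $k$ there is a global $\delta$, divisible by $\vt_i$, that is congruent to $x^k\partial_0$ on $R_i$. On all of $\V_n$ we have $f\equiv\vt_i^k$ and $\dv\delta\equiv\delta W_0\equiv0$. Now \eqref{eq:div} gives $(\hbar\,\xi\cdot\beta+\xi\cup)\ell(\vt_i^k)=0$. Hence $\ell(\vt_i^k)=0$.

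\emph{Step 3.} Put $d_i=D_i\cdot\beta$. By (I3) and Step 2,
\[
0=\ell(\vt_i^k)=\prod_{c=0}^{k-1}\bigl(D_i+(d_i-c)\hbar\bigr)\cup\ell(1).
\]
The factors with $c\ne d_i$ are invertible. Therefore $d_i\ge0$ and $D_i\cup\ell(1)=0$ for every $i$. In particular $\ell(1)$ has no $H^0$-component. It has degree $-\sum d_i$.

\emph{Step 4.} Use (I5) at $y=0$. By the recursion for $\tau$, the series $\tau$ has no term outside $P$ of smaller $\omega'$-degree than $\beta$. So the coefficient of $q^\beta$ in $\Theta(1)$ is $\ell(1)-\tau_\beta/\hbar$. Hence $\hbar\,\ell(1)$ is polynomial in $\hbar$. With Step 3, this forces all $d_i=0$ and $\ell(1)\in\hbar^{-1}H^2$. This contradicts Lemma \ref{lem:wt0}.
\end{proof}

The recursion now shows that $\tau$ and $\Theta$ are defined over $A$. This proves Theorem II for non-toric blowups.

\subsection{Blowing down a node}
Let $\widetilde X\to X$ be as in (G4). Iritani's theorem \cite[Theorems 1.1 and 5.18]{Iri23} provides a map $\tau'(\widetilde\tau)$ and a morphism
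\[
\Psi:\mathrm{QDM}(\widetilde X)\to\tau'^*\mathrm{QDM}(X)
\]
of quantum $D$-modules. Both are homogeneous and defined over $\C[\hbar]((\lambda))[[P,\widetilde\tau]]$. Modulo $(\fm,\widetilde\tau)$, we have $\tau'=\lambda\,\pt$ and $\Psi(1)=1+O(\lambda)$. The next proposition completes the proof of Theorem II.

\begin{prop}
If $\widetilde X$ has a mirror functional, then so does $X$.
\end{prop}

\begin{proof}
Write $\widetilde\tau,\widetilde\Theta,\widetilde\kappa$ for the data of $\widetilde X$, expressed in the variables $y_p$ and the functions $\vt_p$ of $X$. In $\widetilde\tau$ and $\widetilde\Theta(\vt_p)$, the coefficient of each monomial in $P$ and $y$ is a Laurent polynomial in $\lambda$. Indeed, its exponents are bounded on one side by effectivity and on the other by degree.

Modulo $(\fm,y)$, degree gives $\widetilde\Theta(1)=1$ and $\widetilde\tau=c/\lambda$ with $c\in\C$. We check that $c=0$. By Lemma \ref{lem:kappa}, $\widetilde\kappa(\lambda\vt_F)=F-c/\lambda$. Since $F\star F=-\pt+F/\lambda$, its eigenvalues are $-c/\lambda$ and $(1-c)/\lambda$. They are values of $\lambda\vt_F$ at points of $\V_n$ where all $\{\widetilde W_0,h\}$ vanish. On the plane of the node, $\widetilde W_0=u+v+\lambda uv$ and $\vt_F=uv$. So these values are $0$ or $1/\lambda$, and $c=0$.

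We may therefore substitute $\widetilde\tau$ into $\tau'$ and $\Psi$. By horizontality,
\[
M(\tau')\Psi\widetilde\Theta(f)=I^\lambda(fe^{g_y/\hbar})
\]
for a functional $I^\lambda$ on $R$ with coefficients in $H[\hbar^{\pm1}]((\lambda))$. It satisfies (I1)--(I3) for the potential \eqref{eq:Wtilde}. Condition (I3) for $F$ becomes
\begin{equation}\label{eq:lambda}
\hbar\partial_\lambda I^\lambda(f)=I^\lambda(\vt_Ff).
\end{equation}

We claim that $I^\lambda$ has no pole in $\lambda$. Otherwise, choose $\beta$ with $\omega\cdot\beta$ minimal such that the coefficient of $q^\beta$ in some $I^\lambda(\vt_p)$ has a pole. Its polar part is a functional $\ell$ on $\C[\V_n][\lambda]$. Let $m=u^rv^s$ with $r,s\ge3$. Apply (I1) to the pairs $(f,g)=(m/g,g)$, with $g=uv$ and with $g=u^2v$. This gives
\[
\ell\bigl(m(r\hbar+u+\lambda uv)\bigr)=\ell\bigl(m(s\hbar+v+\lambda uv)\bigr)=0 .
\]
Put $\theta=\lambda\partial_\lambda$. By \eqref{eq:lambda}, we have $\ell(um)=-\hbar(r+\theta)\ell(m)$ and $\ell(vm)=-\hbar(s+\theta)\ell(m)$. Hence
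\[
\theta\,\ell(m)=\lambda\hbar\,(r+\theta)(s+\theta)\,\ell(m).
\]
Comparing orders of poles gives $\ell(m)=0$. So $\ell$ kills all multiples of $\vt_F^3$. By \eqref{eq:lambda}, $\partial_\lambda^3\ell=0$, and so $\ell=0$. This proves the claim.

The recursion for $\tau'$ divides only by $\Psi(1)|_{\hbar=0}=1+O(\lambda)$. So $\tau'$ and $\Psi\widetilde\Theta$ have no poles either. Set $I=I^\lambda|_{\lambda=0}$. Modulo $\fm$, we have $I^\lambda(1)=e^{\lambda\pt/\hbar}\Psi(1)$. With \eqref{eq:lambda}, this gives (I4) for $\vt_*=\vt_F$. The other conditions specialize.
\end{proof}

\section{Closed-string mirror symmetry}\label{sec:csms}

\subsection{Proof of Theorem I}
Specialize $q^\beta=T^{\omega\cdot\beta}e^{\fc\cdot\beta}$ and the $y_p$. The series $\tau$, $\Theta$ and $\kappa$ converge by Theorem II. By the divisor axiom, $\star_\tau$ becomes the product of $QH^*_\fb(X,\omega)$ with $\fb=\fc+\tau$.

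\emph{(i) Smooth mirrors.} In this case the brackets generate the unit ideal. Setting $\hbar=0$ in \eqref{eq:T2} shows that the image of $\kappa$ contains $\xi+\partial_\xi\tau$ for every $\xi\in H^2$. These classes are congruent to $\xi$ modulo $\Lambda_+$, and $H^2$ generates $H$. So they generate the quantum ring, and $\kappa:\Jac(W)\to QH^*_\fb$ is surjective. By Proposition \ref{prop:count}, it is an isomorphism.

\emph{(ii) Singular mirrors.} Let $a$ be as in Proposition \ref{prop:count}. By the identity principle, there is $\xi\in H^2(X;\Lambda_+)$ such that $a$ does not vanish identically on the disk $\fc+t\xi$, $|t|\le1$. Keep the $y_p$ fixed. Let $\cO$ be the completion of the resulting family along the finitely many zeros of $\cJ_W$ at $t=0$. Let $\mathcal A=H\otimes\Lambda[[t]]$, with the quantum product. By (i),
\begin{equation}\label{eq:generic}
\kappa:\cO[t^{-1}]/\cJ_W\xrightarrow{\ \sim\ }\mathcal A[t^{-1}].
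\end{equation}
By Theorem III and \cite{Bri}, after replacing $t$ by a root there is a simultaneous minimal resolution $\mathcal Y\to\Spec\cO$. Using relative forms, put
\[
\mathcal B=\mathbb H^0(\mathcal Y,\mathcal K_W),\qquad
\mathcal G=\mathbb H^2\bigl(\mathcal Y,(\Omega^\bullet[[\hbar]],\hbar d+dW\wedge)\bigr).
\]
By Lemma \ref{lem:vanish} and base change, these are finite free modules over $\Lambda[[t]]$ and $\Lambda[[t,\hbar]]$ respectively. We have $\mathcal G/\hbar=\mathcal B\,\Omega$ and $\mathcal B/t=\Jac(W)$, and $\mathcal B[t^{-1}]$ is the left side of \eqref{eq:generic}. Since $\mathcal Y$ is smooth over $\Lambda[[t]]$, the Gauss-Manin connection gives an operator $\hbar\nabla_t$ on $\mathcal G$.

By \eqref{eq:T1}, $\Theta(\cJ_W^{k+2})\subset\hbar\Theta(\cJ_W^k)$. So $\Theta$ extends continuously to $\cO[[\hbar]]$. As $H^1(\mathcal Y,\cO_{\mathcal Y})=0$, the Hodge spectral sequence gives an injection
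\[
\cO[[\hbar]]\,\Omega\big/(\hbar d+dW\wedge)H^0(\mathcal Y,\Omega^1)[[\hbar]]\hookrightarrow\mathcal G,
\]
whose cokernel is a subquotient of $H^1(\mathcal Y,\Omega^1)[[\hbar]]$. A fixed power of $t$ kills $H^1(\mathcal Y,\Omega^1)$, and multiplies $H^0(\mathcal Y,\Omega^1)$ into the span of the forms $f\,dg$. By \eqref{eq:T1}, $\Theta$ therefore induces a map $U:\mathcal G\to t^{-k}\mathcal A[[\hbar]]$ for some $k$.

The classes of the forms $f\,dg\wedge dh$ span $\mathcal G[t^{-1}]$. On these classes, \eqref{eq:T2} says that $U$ is horizontal. In bases,
\[
\hbar\,\partial_tU=UC-C'U,
\]
where $C$ and $C'$ have entries in $\Lambda[[t,\hbar]]$. Comparing the highest poles in $t$ shows that $U$ has no pole.

Next, $\hbar\,\partial_t\det U=\operatorname{tr}(C-C')\det U$. By \eqref{eq:generic} and Lemma \ref{lem:kappa}, $\det U|_{\hbar=0}\ne0$. So $\hbar$ divides $\operatorname{tr}(C-C')$. Then $\det U|_{\hbar=0}$ has a regular logarithmic derivative, and hence is a unit of $\Lambda[[t]]$.

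Thus $\upsilon^{-1}\star U|_{\hbar=0}:\mathcal B\to\mathcal A$ is bijective. After inverting $t$ it equals $\kappa$, so it is a ring isomorphism. Setting $t=0$ and using Lemma \ref{lem:kappa} proves (1).

\emph{(iii) The remaining statements.} By (I4), the map $(\fc,y_0,y_*)\mapsto\fc+\tau$ is
\[
\fc+y_0+y_*\pt+(\text{terms in }\fm)+(\text{terms of order at least two in }y).
\]
By the contraction principle, it is a bijection onto $H^*(X;\Lambda_+)$. This proves (2). If $X$ is del Pezzo, every nonzero $\beta$ in the support of $\tau$ has $c_1\cdot\beta\ge1$. So $\tau|_{y=0}\in H^0$ by degree, and it does not affect the product. This proves (3). \qed

\subsection{Comparison with disk potentials}

\begin{example}\label{ex}
Blow up $\mathbb P^2$, with lines of area $d$, at two points of one toric line, both with size $\epsilon$. Put $w=z_2$ and $t=T^\epsilon$. Over the central chamber,
\[
W_0=u+v+w,\qquad u=z_1(1+w/t)^2,\quad v=T^d/(z_1w).
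\]
The critical points on the torus satisfy $u=v=w(w+t)/(t-w)$ and $t^2w^3=T^d(t-w)^2$. There are three of them, whereas $N=5$. The mirror is $uvw=T^d(1+w/t)^2$, which has an $A_1$ singularity at $(0,0,-t)$. The other two critical points lie on its exceptional curve.
\end{example}

Critical values of disk potentials are expected to be eigenvalues of quantum multiplication by the Euler class; see \cite{Aur,FOOO,Yuan} for results of this kind. This property alone forces the mirror map to be trivial.

\begin{prop}\label{prop:rigid}
Fix $\omega$. Let $(\fc(\fb),W^\fb)$ be a family of admissible potentials given by power series in $\fb\in H^*(X;\Lambda_+)$ over $\Lambda_0$. Assume that $\phi(\fb):=\fc(\fb)+\tau$ is congruent to $\fb$ modulo $T^\delta$ and quadratic terms, for some $\delta>0$. Assume also that, for generic $\fb$, every critical value of $W^\fb$ is an eigenvalue of Euler multiplication on $QH^*_\fb$. Then $\phi(\fb)=\fb$. In particular $\Jac(W^\fb)\cong QH^*_\fb(X,\omega)$ for every $\fb$.
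\end{prop}

\begin{proof}
Let $\sigma_1,\dots,\sigma_N\in\Lambda_0[[\fb]]$ be the coefficients of the characteristic polynomial of Euler multiplication. By \cite{Bay}, the quantum product is generically semisimple. There the eigenvalues are local coordinates, so the $d\sigma_k$ are generically independent.

By Theorem I, for generic $\fb$ the potential $W^\fb$ has $N$ distinct critical values, namely the eigenvalues at $\phi(\fb)$. Hence $\phi^*\sigma_k=\sigma_k$. The operator $\phi^*-1$ is topologically nilpotent, so $\log\phi^*$ is a well-defined derivation. It kills every $\sigma_k$, and so it is zero.
\end{proof}

\appendix
\section{Singularities of the mirror}\label{app}

We prove Theorem III. By Lemma \ref{lem:open}, we may assume that $X$ is a non-toric blowup. Since $\check Y$ is normal and Gorenstein, it suffices to show that its singularities are rational. We show that a non-rational point would make the constant term $[\,\cdot\,]_0$ multiplicative on $\check Y$.

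That is impossible. For $p\ne0$ we have $[\vt_p]_0=0$, because a broken line has nonzero final direction. On the other hand, Lemma \ref{lem:chart} shows that $[\vt_p\vt_{-p}]_0$ is a nonzero series with nonnegative coefficients. It remains nonzero at $q^\beta\in T^{\omega\cdot\beta}(1+\Lambda_+)$.

\emph{Step 1: a one-parameter family.} Let $\mathfrak p$ be the kernel of $A\to\Lambda_0$. Using a divisorial valuation centered at $\fm$, choose a local embedding $A/\mathfrak p\subset K[[t]]$, where $K$ is algebraically closed and abstractly isomorphic to $\C$. We identify $K$ with $\C$. Let $\mathcal X$ be the spectrum of the completed base change of $R$ to $\C[[t]]$.

By Lemma \ref{lem:finite}, the infinitesimal neighborhoods of the singular locus commute with base change. So it suffices to treat the generic fiber of $\mathcal X$. The closure of its singular locus meets $\V_n$ only at the vertex.

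Along $\V_n^\circ=\V_n\setminus0$, the threefold $\mathcal X$ has the form $x_+x_-=t^m\cdot(\text{unit})$. Resolve it there in the standard way. Extend this to a resolution whose special fiber has normal crossings support \cite{Tem}. Then take a suitable root of $t$ and normalize. We obtain a projective birational map $\rho:\mathcal X'\to\mathcal X$ such that $\mathcal X'$ has quotient singularities and its special fiber $X'_0$ is reduced and Du Bois. Over $\V_n^\circ$, the fiber $X_0'$ is obtained by inserting chains of $\mathbb P^1$-bundles along the axes.

Put $\mathcal M=H^1(\mathcal X',\cO)$. If the generic fiber has a non-rational singularity, then $\mathcal M[t^{-1}]\ne0$. Assume that this is so.

\emph{Step 2: the trace.} The charts (G3) cover $\V_n^\circ$, and their overlaps are tori. Sending a \v Cech $1$-cochain to the sum of its constant terms defines a functional $\operatorname{tr}$ on $H^1(\cO)$. This works on $\V_n^\circ$ and on its thickenings in $\mathcal X$, in both the Zariski and the analytic topology. Coboundaries are killed because a function on a chart has the same constant term on its two tori.

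The space $\V_n^\circ$ is a cycle of copies of $\C^2\setminus0$ glued along punctured axes. So $H^1(\V_n^\circ,\C)$ is spanned by the class $\gamma$ of the cochain that is $1$ on one overlap and $0$ on the others. We have $\operatorname{tr}(f\gamma)=[f]_0$.

The class $\gamma$ spans the socle of the local cohomology module $H^1(\V_n^\circ,\cO)=H^2_{0}(\cO_{\V_n})$, since $\V_n$ is Gorenstein and $\gamma$ is killed by every $\vt_i$. As $\operatorname{tr}\gamma=1$, a class $c$ in this module is zero if $\operatorname{tr}(fc)=0$ for all $f$. In particular, the module injects into analytic cohomology.

\emph{Step 3: $H^1(X_0',\cO)$ is spanned by a lift of $\gamma$.} By Grauert-Riemenschneider vanishing on $\mathcal X'$ \cite{Mur}, we have $R^1\rho_*\omega_{X_0'}=0$. By duality, $H^1(X'_0,\cO)$ injects into $H^1(\V_n^\circ,\cO)$.

Let $\overline\V_n\subset\mathbb P^n$ be the projective closure. Extend the inserted chains to infinity to get a proper Du Bois surface $\overline X{}'_0\to\overline\V_n$. Since $H^2(\overline\V_n,\cO)=0$, the Leray spectral sequence shows that $H^1(\overline X{}'_0,\cO)\to H^1(X_0',\cO)$ is surjective. By the Du Bois property, $H^1(\overline X{}'_0,\C)\to H^1(\overline X{}'_0,\cO)$ is surjective \cite[Chapter 6]{Kol}.

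So $H^1(X_0',\cO)$ is spanned by classes with constant coefficients. It is nonzero because it contains $\mathcal M/t\mathcal M$. By Step 2, it is one-dimensional and spanned by the image of a class $c\in H^1(X_0',\C)$ that restricts to $\gamma$.

\emph{Step 4: conclusion.} The constant class $c$ defines compatible classes in $H^1(\cO)$ of all thickenings of $X'_0$. By relative GAGA and the theorem on formal functions, these define an element $\tilde c\in\mathcal M$. It spans $\mathcal M/t\mathcal M$, so it generates $\mathcal M$ over $\C[[t]]$. As $\mathcal M[t^{-1}]\ne0$, the module $\mathcal M$ is free of rank one. Therefore $R$ acts on it through a character $\varsigma$.

Restrict the relation $f\tilde c=\varsigma(f)\tilde c$ to the thickenings of $\V_n^\circ$, where $\tilde c$ becomes $\gamma$, and apply $\operatorname{tr}$. We get $[f]_0=\varsigma(f)$. So $[\,\cdot\,]_0$ is multiplicative modulo $\mathfrak p$, which is the desired contradiction. \qed

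\end{document}
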